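\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\hh}{\mathbb{H}}
\newcommand{\hc}{\mathbb{H}_{\mathbb{C}}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\hhat}{\widehat{\mathbb{H}}}
\newcommand{\chat}{\widehat{\mathbb{C}}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}

\title{\bf Rigidity of injective functions over quaternionic slice domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

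\begin{document}
\maketitle

\begin{abstract}
Injective slice regular functions can be obtained by composing a slice preserving function with a regular fractional transformation. We prove that, on an arbitrary slice domain, every injective slice regular function whose omitted set has zero $3$-dimensional Hausdorff measure is of this type. The exponent $3$ is sharp, and it is actually enough that the omitted set be removable for the Sobolev space $W^{1,2}$. We also prove a quaternionic Ahlfors--Beurling theorem: a symmetric slice domain carries no other injective functions exactly when its slices belong to the class $O_{AD}$, which happens exactly when all its functions of finite spherical volume are rational. Finally, we show that the failure of the Riemann Mapping Theorem over the quaternions cannot be repaired by discarding a removable set.
\end{abstract}

\section{Introduction}

Quaternionic slice regular functions, introduced in~\cite{advances}, were studied for a long time on symmetric slice domains, see~\cite{advancesrevised,librospringer}. After an example in~\cite{douren} showed that symmetry is a true restriction, the works~\cite{localrepresentation,geometric} laid the foundations of the theory on all slice domains. The results of~\cite{geometric} are mostly local. The present work addresses a global problem: the classification of injective functions.

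Two families of injective functions are well understood. The slice preserving ones come from univalent functions of one complex variable. The regular fractional transformations of~\cite{moebius} come from the M\"obius group of the $4$-sphere. We call \emph{standard} the functions obtained by composing a member of the first family with a member of the second. On a ball there are many other injective functions, for instance most small perturbations of the identity. It is natural to ask how large the image, or the domain, must be in order to rule them out.

On the whole of $\hh$, injective functions are affine, see~\cite{librospringer}. A second motivation comes from~\cite{ocs}, where injective functions were used to construct orthogonal complex structures. Such structures were classified in~\cite{sv} on the complement of a closed set with $\Ha^1=0$ and on the complement of a round circle, where $\Ha^k$ denotes Hausdorff measure. The structure constructed in~\cite{ocs} from the polynomial $q^2+qi$ requires the removal of a $3$-dimensional set, and the introduction of~\cite{ocs} recalls a similar phenomenon for nonsingular algebraic surfaces of degree above $2$ in the twistor space. These examples point to $3$ as the critical dimension.

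We prove that this is so for all slice regular functions, with no algebraicity, no symmetry of the domain and no regularity of the omitted set. If $f$ is injective on a slice domain $\Omega$ and $\Ha^3(\hh\setminus f(\Omega))=0$, then $f$ is standard (Theorem~\ref{thm:target}). This fails for omitted sets of finite $\Ha^3$ measure. On the other hand, it holds for all omitted sets that are removable for $W^{1,2}$, some of which have dimension $4$. The same method shows that a typical bounded domain is not an injective image of a symmetric slice domain, even up to such a set (Theorem~\ref{thm:riemann}).

On the side of the domain, we find a necessary and sufficient condition (Theorem~\ref{thm:source}). It is the one discovered by Ahlfors and Beurling~\cite{ab} for conformal maps of plane domains. Removable singularities of \emph{bounded} slice regular functions are a different matter, studied in~\cite{capacity}.

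As in~\cite{ocs}, we regard a slice regular function as a holomorphic curve in a quadric, whose points parametrize the round $2$-spheres in $\rr^4$. As in~\cite{sv}, we prove that a certain variety is algebraic and then compute its degree. The removability theorems used in~\cite{sv} are not available under our hypotheses. The new step is to write the boundary of the curve as the integral of a divergence over the image of $f$, and to see that this integral vanishes.

Two limitations should be stated. We only treat those orthogonal complex structures that are induced by slice regular functions. Moreover, while Theorem~\ref{thm:target} holds on every slice domain, Theorem~\ref{thm:source} requires the domain to fill its symmetric completion up to a removable set.

Section~\ref{sec:preliminaries} collects notations and the results we quote. Section~\ref{sec:spheres} studies holomorphic families of $2$-spheres and Section~\ref{sec:algebraic} gives a criterion for such a family to be algebraic. Section~\ref{sec:target} is about functions with a small omitted set, and Section~\ref{sec:source} characterizes the rigid domains.

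\section{Preliminaries}\label{sec:preliminaries}

We use the terminology of~\cite{geometric}. In particular, $\s$ is the $2$-sphere of imaginary units and $\widetilde\Omega$ is the symmetric completion of $\Omega$. We endow $\hhat:=\hh\cup\{\infty\}$ with the spherical metric and its volume $\mu$. We write $\cc=\rr+\iota\rr$, where $\iota$ commutes with all quaternions, and $\hc:=\hh\otimes_\rr\cc\simeq\cc^4$. A bar denotes conjugation with respect to $\iota$, and a dot denotes the $\cc$-bilinear extension of the Euclidean scalar product.

The \emph{shadow} of a symmetric slice domain $N$ is the plane domain $\{x+\iota y: x+y\s\subseteq N\}$. Slice regular functions on $N$ correspond to holomorphic maps $F=A+\iota B$ from the shadow to $\hc$ with $F(\bar z)=\overline{F(z)}$, through the formula
\[f(x+yI)=A(x+\iota y)+IB(x+\iota y)\,,\]
see~\cite{perotti}. The map $F$ is the \emph{stem} of $f$. We call $f$ \emph{rational} if the four components of $F$ are rational.

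\begin{theorem}[{\cite[Theorem 3.2]{localrepresentation}}]\label{thm:local}
Let $f$ be slice regular on a slice domain $\Omega$ and let $p\in\Omega$. There is a slice regular function on a symmetric slice domain $N\ni p$, with $N\cap\rr\subset\Omega$, that coincides with $f$ near $p$ and on $N\cap\rr$.
\end{theorem}

We call the stem of such a function a \emph{local stem} of $f$ at $p$. If $p=x+yI$ with $y\geq0$, its germ at $x+\iota y$ depends only on $f$ and $p$. Its value at $x+\iota y$ will be denoted by $\sigma(p)$. The map $\sigma:\Omega\to\hc$ is continuous, it is real analytic in $\Omega\setminus\rr$, and it equals $f$ on $\Omega\cap\rr$.

For $\zeta=A+\iota B\in\hc$, set $S(\zeta):=A+\s B$. If $B\neq0$, this is the $2$-sphere of center $A$ and radius $|B|$ in the hyperplane through $A$ orthogonal to $B$. By direct computation,
\begin{equation}\label{eq:sphere}
S(\zeta)=\{w\in\hh:(\zeta-w)\cdot(\zeta-w)=0\}\,.
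\end{equation}
This description of the values of a slice regular function is also used in~\cite{mongodi,picard}. The map $\zeta\mapsto[1:\zeta:\zeta\cdot\zeta]$ identifies $\hc$ with an affine chart of the quadric
\[\Q:=\{[Z_0:Z:Z_5]\in\cc\mathbb{P}^5: Z\cdot Z=Z_0Z_5\}\,,\]
whose real locus is $\hhat$. We set $\Q^\circ:=\Q\setminus\hhat$. If $\Pi_w$ denotes the hyperplane tangent to $\Q$ at $w\in\hhat$, then~\eqref{eq:sphere} extends to all $\zeta\in\Q$ as $S(\zeta):=\{w\in\hhat:\zeta\in\Pi_w\}$. This set is a round $2$-sphere if $\zeta\in\Q^\circ$ and is $\{\zeta\}$ otherwise. Moreover, $S(\bar\zeta)=S(\zeta)$, and $\zeta\in\hc$ if, and only if, $\infty\notin S(\zeta)$.

Every M\"obius transformation $M(q)=(qc+d)^{-1}(qa+b)$ of $\hhat$ extends to a real projective automorphism of $\Q$, and $S(M(\zeta))=M(S(\zeta))$. The restriction of this extension to $\cc\subset\hc$ is the stem of the \emph{regular fractional transformation} $\Phi(q)=(qc+d)^{-*}*(qa+b)$, away from its poles.

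\begin{definition}
An injective slice regular function $f$ on a slice domain $\Omega$ is \emph{standard} if $f=\Phi\circ g$, where $g:\Omega\to\hh$ is an injective slice preserving regular function and $\Phi$ is a regular fractional transformation.
\end{definition}

If $f$ is standard, then $f(\Omega\cap\rr)$ lies on a round circle of $\hhat$.

\begin{definition}
Let $U\subseteq\hhat$ be open. A relatively closed set $E\subset U$ is \emph{negligible} in $U$ if $\mu(E)=0$ and, for every open $U'\subseteq U$, each bounded smooth function on $U'\setminus E$ with square integrable gradient belongs to $W^{1,2}_{loc}(U')$.
\end{definition}

\begin{remark}\label{rmk:negligible}
If almost every line parallel to a coordinate axis misses $E$, then $E$ is negligible, by the characterization of Sobolev functions through absolute continuity on lines. This applies whenever $\Ha^3(E)=0$. It also applies to the fourth Cartesian power of a compact null set of dimension $1$ in $\rr$, which has dimension $4$. A negligible set does not disconnect any connected open set $U'$: otherwise the characteristic function of a component would be a nonconstant element of $W^{1,2}_{loc}(U')$ with zero gradient.
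\end{remark}

We will need two theorems on analytic sets. The second one completes earlier work of Shiffman~\cite{shiffman}.

\begin{theorem}[\cite{siu}]\label{thm:siu}
Let $T$ be a closed positive current of bidimension $(1,1)$ on a complex manifold. The points where the Lelong number of $T$ is at least $1$ form an analytic set of dimension at most $1$.
\end{theorem}

\begin{theorem}[\cite{alexander}]\label{thm:alexander}
Let $O\subseteq\cc^n$ be open and let $\mathcal{A}$ be an analytic subset of $O\setminus\rr^n$ of pure dimension $1$. If $O$ and $\mathcal{A}$ are invariant under conjugation, then the closure of $\mathcal{A}$ in $O$ is analytic.
\end{theorem}

A domain $D\subseteq\chat$ belongs to the class $O_{AD}$ if every holomorphic function on $D$ with finite Dirichlet integral is constant. The next result is the classical theory of the span, see~\cite{ab,sariooikawa}.

\begin{theorem}\label{thm:span}
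Let $D\subseteq\chat$ be a domain containing $\infty$. Among the univalent functions $z+a_1z^{-1}+\ldots$ on $D$, there are a unique $P_0$ that maximizes $\re a_1$ and a unique $P_1$ that minimizes it. Set $\varphi:=\frac12(P_0+P_1)$ and $\psi:=\frac12(P_0-P_1)$. Then $\varphi+e^{\iota\theta}\psi$ is univalent for all $\theta\in\rr$. Moreover, $\psi\equiv0$ if, and only if, $D\in O_{AD}$.
\end{theorem}

\section{Holomorphic families of spheres}\label{sec:spheres}

In this section, $Y$ is a Riemann surface with at most countably many components. To a holomorphic map $F=A+\iota B:Y\to\hc\setminus\hh$ we associate
\[G:Y\times\s\to\hh,\qquad G(z,I):=A(z)+IB(z)\,.\]
At the point $w=G(z,I)$ we set $n:=F(z)-w=-IB+\iota B$. The real and imaginary parts of $n$ are orthogonal, have length $|B|$ and span the normal plane to $S(F(z))$ at $w$. Differentiating $n\cdot n=0$, we get
\begin{equation}\label{eq:normal}
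n\cdot dw=n\cdot dF=(n\cdot F')\,dz
\end{equation}
on $Y\times\s$. Thus the Jacobian of $G$, with respect to the area element of the coordinate $z$ and the area element $dS$ of the spheres $S(F(z))$, is
\begin{equation}\label{eq:jacobian}
J=|B|^{-2}\,|n\cdot F'|^2\,.
\end{equation}
By~\eqref{eq:sphere}, the preimages of $w$ under $G$ correspond to the zeros of
\[P_w(z):=(F(z)-w)\cdot(F(z)-w)\,.\]
Since $P_w'=2n\cdot F'$, the critical points of $G$ correspond to multiple zeros.

For a holomorphic map $F:Y\to\Q^\circ$ and a Borel set $Y'\subseteq Y$, we denote by $F_*[Y']$ the positive current $\eta\mapsto\int_{Y'}F^*\eta$ on $\Q^\circ$.

\begin{lemma}\label{lem:mass}
If $\nu(w):=\#\{z\in Y':w\in S(F(z))\}$ is $\mu$-integrable, then $F_*[Y']$ has locally finite mass in $\Q^\circ$.
\end{lemma}

\begin{proof}
The hypothesis is M\"obius invariant, so it suffices to bound the mass of a compact set $K\subset\hc\setminus\hh$. The mean of $IB$ over $\s$ is $0$, and the mean of $(IB)(IB)^t$ is $|B|^2/3$ times the orthogonal projection onto $B^\perp$. Hence
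\[\int_{S(F(z))}J\,dS\geq\frac{4\pi}{3}|B|^2|F'|^2\,.\]
On $F^{-1}(K)$, the radius $|B|$ is bounded below and the spheres stay in a fixed ball. By the area formula, the integral of $|F'|^2$ over $Y'\cap F^{-1}(K)$ is at most a constant times the integral of $\nu$ over that ball.
\end{proof}

\begin{lemma}\label{lem:critical}
Suppose $Y$ is connected, $F(Y)\subset\hc\setminus\hh$, and $P_w\not\equiv0$ for all $w\in\hh$. Then the critical set of $G$ is a real analytic set of dimension at most $2$.
\end{lemma}

\begin{proof}
At a critical point, \eqref{eq:normal} shows that the image of $dG$ is tangent to $S(F(z))$, so that $dG$ has rank $2$. If the critical set contained a $3$-dimensional submanifold, the constant rank theorem would give a nonconstant arc in a fiber of $G$. But the fibers are discrete, since the zeros of $P_w$ are isolated and $G(z,\cdot)$ is injective.
\end{proof}

We now turn to injective functions. On symmetric domains, the last assertion of the next lemma is known, see~\cite{ocs,altavilla,gporientation}.

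\begin{lemma}\label{lem:injective}
Let $f$ be an injective slice regular function on a slice domain $\Omega$. Then $\sigma(p)\notin\hh$ for all $p\in\Omega\setminus\rr$, and $P_w\not\equiv0$ for every local stem and every $w\in\hh$. Moreover, $df_p$ is invertible for all $p\in\Omega\setminus\rr$.
\end{lemma}

\begin{proof}
If $\sigma(p)\in\hh$, then $f$ is constant on a spherical cap around $p$. If $P_w\equiv0$, then $f\equiv w$ on a real interval, by Theorem~\ref{thm:local}. Both cases are excluded.

Now let $p=x+yI$ with $y>0$, and let $k$ be the order of $P_{f(p)}$ at $x+\iota y$. For $w$ near $f(p)$, the function $P_w$ has $k$ zeros near $x+\iota y$. Each zero $z$ gives the preimage $\re z+(w-A(z))B(z)^{-1}\im z$ of $w$ under $f$, which is close to $p$. Hence the $k$ zeros coincide at one point $z(w)$, which depends smoothly on $w$ because it is their mean. If $k\geq2$, differentiating $P_w(z(w))=0$ yields $F(z(w))=w\in\hh$, a contradiction.
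\end{proof}

For such an $f$ we fix the following notations, to be used in Section~\ref{sec:target} too. We consider the open sets $V:=f(\Omega)$ and $V^\circ:=f(\Omega\setminus\rr)$, and we set
\[\tau:=\sigma\circ f^{-1}:V\to\hc\,,\qquad C:=\tau(V^\circ)\subset\Q^\circ\,.\]
The map $\tau$ is continuous in $V$, real analytic in $V^\circ$, and $\hh$-valued on $V\setminus V^\circ$. We cover $\Omega\setminus\rr$ by countably many sets
\[\{x+yI:x+\iota y\in W_k,\ I\in\s_k\}\subset\Omega\,,\]
on each of which $f$ is given by a local stem $F_k$. Here $W_k$ is a disk in the upper half-plane and $\s_k\subseteq\s$ is open and nonempty. Each $F_k$ is injective on $W_k$, because $f$ is injective. Let $Y$ be the disjoint union of the $W_k$ and let $F:Y\to\hc\setminus\hh$ equal $F_k$ on $W_k$. Finally, we choose a Borel set $Y'$, with $W_0\subseteq Y'\subseteq Y$, that $F$ maps bijectively onto $C$.

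When $\Omega$ is not symmetric, the image of $f$ might a priori contain only a small cap of each sphere $S(\zeta)$, $\zeta\in C$, and distinct spheres might cross. A large image prevents this.

\begin{proposition}\label{prop:whole}
Assume that $\hhat\setminus V$ is negligible in $\hhat$, or that $\Omega$ is symmetric. Then $G^{-1}(V^\circ)$ has full measure in $Y\times\s$, and
\[\tau(G(z,I))=F(z)\qquad\text{for all }(z,I)\in G^{-1}(V^\circ)\,.\]
As a consequence, $G$ maps $(Y'\times\s)\cap G^{-1}(V^\circ)$ bijectively onto $V^\circ$, and $F_*[Y']$ has locally finite mass.
\end{proposition}

\begin{proof}
If $\Omega$ is symmetric, then $G(x+\iota y,I)=f(x+yI)$ for all $I$ and the first statement is clear. Suppose instead that $\hhat\setminus V$ is negligible. The set $V\setminus V^\circ$ is closed in $V$ and is a countable union of analytic arcs. By Remark~\ref{rmk:negligible}, the closed null set $\hhat\setminus V^\circ$ does not disconnect any connected open set.

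By Lemmas~\ref{lem:critical} and~\ref{lem:injective}, the regular points of $G$ in $W_k\times\s$ form a connected open set $R_k$ of full measure. On it, $G$ is a local diffeomorphism. Hence $R_k\cap G^{-1}(V^\circ)$ is connected and has full measure. The real analytic maps $\tau\circ G$ and $F$ agree on $W_k\times\s_k$. Therefore they agree on $R_k\cap G^{-1}(V^\circ)$ and, by continuity, on $(W_k\times\s)\cap G^{-1}(V^\circ)$.

The bijectivity follows, since $w\in S(\tau(w))$ for all $w\in V^\circ$. As $G$ maps null sets to null sets, Lemma~\ref{lem:mass} applies with $\nu\leq1$ almost everywhere.
\end{proof}

\section{Algebraicity}\label{sec:algebraic}

For an algebraic curve $X\subset\Q$, let $X^\circ$ denote the set of its smooth points that lie in $\Q^\circ$. Its complement in $X$ has zero area.

\begin{theorem}\label{thm:algebraic}
Let $f$ be a nonconstant slice regular function on a slice domain. Let $F:Y\to\Q^\circ$ be, on each component of $Y$, the restriction of a local stem of $f$, and let $Y'\subseteq Y$ be a Borel set with nonempty interior. Suppose that $T:=F_*[Y']$ has locally finite mass and is closed in $\Q^\circ$. Then:
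\begin{enumerate}
\item all local stems of $f$ take values in one irreducible algebraic curve $X\subset\Q$, which is invariant under conjugation;
\item $X^\circ$ is connected, or has two components exchanged by conjugation;
\item on each component of $X^\circ$, the function $m(\zeta):=\#(Y'\cap F^{-1}(\zeta))$ is almost everywhere equal to a finite constant.
\end{enumerate}
\end{theorem}

\begin{proof}
Pick a disk $W\subseteq Y'$ on which $F$ is an embedding. The Lelong number of $T$ is at least $1$ along $F(W)$. By Theorem~\ref{thm:siu}, $F(W)$ lies in an analytic subset of $\Q^\circ$ of pure dimension $1$. Let $\mathcal{A}$ be the union of this set and its conjugate. Every point of $\hhat$ lies in a M\"obius image of the chart $\hc$, so Theorem~\ref{thm:alexander} shows that the closure of $\mathcal{A}$ is analytic in $\Q$. By Chow's theorem, it is algebraic. Let $X$ be an irreducible component containing $F(W)$.

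By the identity principle, the set of points at which the local stems of $f$ take values in $X$ is open and closed. Hence it is the whole domain. The image of a local stem is infinite and invariant under conjugation, so $X$ coincides with its conjugate. This proves \emph{1.}

Conjugation lifts to an antiholomorphic involution of the normalization of $X$. The quotient is a connected surface, whose boundary is the image of the fixed set and whose interior is connected. So the complement of the fixed set is connected or consists of two conjugate components. Since $X^\circ$ is obtained from it by erasing finitely many points, \emph{2.} follows.

Finally, $T$ is the current of integration over $X$ with the locally integrable weight $m$. Near a point of $X^\circ$, the equality $dT=0$ means that $dm=0$ in the sense of distributions. This proves \emph{3.}
\end{proof}

The degree of $X$ can be read off from the spheres through a generic point.

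\begin{lemma}\label{lem:degree}
Let $X\subset\Q$ be an irreducible algebraic curve that meets $\hc$, and let $X_0\subset X$ have zero area. For almost every $w\in\hh$, there are exactly $\deg X$ points $\zeta\in X$ with $w\in S(\zeta)$, and none of them lies in $X_0$.
\end{lemma}

\begin{proof}
Consider the map $G$ associated to the inclusion of $X^\circ\cap\hc$. The following sets are null: the critical values of $G$; the image under $G$ of $(X_0\cap X^\circ\cap\hc)\times\s$; the set $X\cap\hhat$; and the finitely many $S(\zeta)$ with $\zeta$ a singular point of $X$ or $\zeta\in X\setminus\hc$. For $w$ outside their union, the hyperplane $\Pi_w$ meets $X$ transversally, at smooth points outside $X_0$.
\end{proof}

\begin{proposition}\label{prop:conic}
Let $f$ be an injective slice regular function on a slice domain $\Omega$, whose local stems take values in an irreducible conic $X\subset\Q$. Then $X=M(\chat)$ for a M\"obius transformation $M$, and $f$ is standard.
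\end{proposition}

\begin{proof}
The conic contains infinitely many real points, namely those of $f(\Omega\cap\rr)$. Hence it spans a real plane. This plane is not contained in $\Q$, since $\hhat$ contains no real projective line. So $X$ is the complexification of a round circle, that is, $X=M(\chat)$.

The map $M^{-1}\circ f:\Omega\cap\rr\to\rr\cup\{\infty\}$ is continuous and injective, whence open. It is not onto, because $\Omega\cap\rr$ is not compact. After changing $M$ by a real fractional transformation, it omits $\infty$. For $p\notin\rr$, the point $M^{-1}(\sigma(p))$ is not real, by Lemma~\ref{lem:injective}. Thus $M^{-1}\circ\sigma$ takes values in $\cc$, and it is locally a holomorphic function of $x+\iota y$. Writing $M^{-1}(\sigma(x+yI))=u+\iota v$ for $y\geq0$, we set $g(x+yI):=u+Iv$. Then $g$ is a slice preserving regular function and $f=\Phi\circ g$, where $\Phi$ has stem $M$. Since $f$ is injective, so is $g$.
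\end{proof}

\section{Functions with a negligible omitted set}\label{sec:target}

We keep the notations introduced before Proposition~\ref{prop:whole}. The next result is the core of this work.

\begin{proposition}\label{prop:closed}
Under either hypothesis of Proposition~\ref{prop:whole}, let $U\supseteq V$ be an open subset of $\hhat$ such that $U\setminus V$ is negligible in $U$. If $\zeta_0\in\Q^\circ$ and $S(\zeta_0)$ meets $U$, then $T:=F_*[Y']$ is closed in a neighborhood of $\zeta_0$.
\end{proposition}

\begin{proof}
We will only use the smoothness and continuity of $\tau$ and the conclusions of Proposition~\ref{prop:whole}. These properties are preserved when a M\"obius transformation is applied to $U$, $V$, $F$ and to both the argument and the values of $\tau$. We may therefore assume $\zeta_0\in\hc\setminus\hh$. For $w\in\hh$ and $\zeta=A+\iota B$, we write $n=\zeta-w$.

\medskip\noindent\emph{Step 1: lifting a test form.}
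Choose a smooth $\chi\geq0$, with compact support in $U\cap\hh$, that does not vanish identically on $S(\zeta_0)$. Consider the Hermitian matrix
\[H(\zeta):=\int_{S(\zeta)}\chi\;n\,\bar n^t\,dS\,.\]
As $w$ varies in a nonempty open subset of $S(\zeta)$, the vectors $n$ span $\hc$: their differences span the complexification of $B^\perp$, while $n\cdot B=\iota|B|^2\neq0$. Hence $H(\zeta_0)$ is positive definite. Let $O$ be a ball around $\zeta_0$, relatively compact in $\hc\setminus\hh$, on which $H$ is invertible.

Every real test $1$-form on $O$ can be written as $\alpha=\re(a(\zeta)\cdot d\zeta)$, with $a:O\to\hc$ smooth and supported in a compact set $K$. We must prove that $T(d\alpha)=0$. The function
\[\lambda(w,\zeta):=\chi(w)\;\bar n\cdot H(\zeta)^{-1}a(\zeta)\]
has compact support in $(U\cap\hh)\times O$, and
\begin{equation}\label{eq:moment}
\int_{S(\zeta)}\lambda\,n\,dS=a(\zeta)\,.
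\end{equation}
Denoting by $\star$ the Hodge operator of $\hh$, we set
\[\omega:=|B|^{-2}\star\big(\re(n\cdot dw)\wedge\im(n\cdot dw)\big)\,,\qquad \widehat\beta:=\re(\lambda\,n\cdot dw)\wedge\omega\,.\]
These forms involve only the differentials of $w$, and their coefficients are smooth functions of $(w,\zeta)\in\hh\times O$. Along $S(\zeta)$, the form $\omega$ restricts to an area form, which we use to orient $S(\zeta)$.

Let $\beta$ be the $3$-form on $V$ obtained by substituting $\zeta=\tau(w)$ in $\widehat\beta$, extended by zero. It vanishes near $V\setminus V^\circ$, where $\tau$ is close to $\hhat$. Thus $\beta$ is smooth and bounded on $V$, and it vanishes outside the support of $\chi$.

\medskip\noindent\emph{Step 2: the gradient of $\beta$ is square integrable.}
The first derivatives of the coefficients of $\beta$ are bounded by a constant times $1+|d\tau|$, and they vanish outside $\tau^{-1}(K)$. Near a regular point of $G$, we have $\tau=F(z(w))$. By~\eqref{eq:normal} and~\eqref{eq:jacobian}, the Hilbert--Schmidt norm of $dz$ satisfies $|dz|^2=2/J$. Changing variables by means of Proposition~\ref{prop:whole}, we find
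\[\int_{\tau^{-1}(K)}|d\tau|^2\,dw=2\int_{Y'\cap F^{-1}(K)}|F'|^2\;4\pi|B|^2\,dx\,dy\,.\]
This is finite, because $T$ has locally finite mass.

Since $U\setminus V$ is negligible, the coefficients of $\beta$ belong to $W^{1,2}(U)$. They have compact support and $U\setminus V$ is a null set, so
\begin{equation}\label{eq:divergence}
\int_V d\beta=0\,.
\end{equation}

\medskip\noindent\emph{Step 3: integration along the spheres.}
Let $\gamma$ be the pull-back of $\widehat\beta$ to $F^{-1}(O)\times\s$ under the map $(G,F)$. It is smooth and, by Proposition~\ref{prop:whole}, it equals $G^*\beta$ on an open set of full measure. By~\eqref{eq:normal},
\[\gamma=\re(\lambda\,n\cdot dF)\wedge\omega\,.\]
By~\eqref{eq:moment}, the integral of $\gamma$ along the fibers $\{z\}\times\s$ is $\re(a\cdot dF)=F^*\alpha$. Fiber integration commutes with $d$, so the fiber integral of $d\gamma$ is $F^*d\alpha$.

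By~\eqref{eq:normal} again, $G$ pulls the volume form of $\hh$ back to $J\,dx\wedge dy\wedge\omega$. Hence $G$ preserves the orientation. Using the bijection of Proposition~\ref{prop:whole} and~\eqref{eq:divergence}, we conclude that
\[T(d\alpha)=\int_{Y'}F^*d\alpha=\int_{(Y'\cap F^{-1}(O))\times\s}d\gamma=\int_Vd\beta=0\,.\qedhere\]
\end{proof}

We can now prove the main result.

\begin{theorem}[Rigidity]\label{thm:target}
Let $\Omega$ be a slice domain and let $f:\Omega\to\hh$ be an injective slice regular function. If $\hhat\setminus f(\Omega)$ is negligible in $\hhat$, then $f$ is standard. In particular, this is the case when $\Ha^3(\hh\setminus f(\Omega))=0$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:closed} with $U=\hhat$, the current $T$ is closed in $\Q^\circ$. Let $X$ and $m$ be as in Theorem~\ref{thm:algebraic}. Here $m$ is the characteristic function of $C$, and it equals $1$ on a nonempty open subset of $X^\circ$. By properties \emph{2.} and \emph{3.}, the union of $C$ and its conjugate has full measure in $X$.

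By Lemma~\ref{lem:degree}, almost every $w\in\hh$ lies on $S(\zeta)$ for exactly $\deg X$ points $\zeta$ of this union. If $w\in V^\circ$, Proposition~\ref{prop:whole} tells us that these points are $\tau(w)$ and $\overline{\tau(w)}$. Therefore $\deg X=2$, and Proposition~\ref{prop:conic} applies.
\end{proof}

To construct examples, it is convenient to allow a pole and then remove it.

\begin{remark}\label{rmk:pole}
Let $\Omega$ be a symmetric slice domain and $x_0\in\Omega\cap\rr$. Let $h$ be slice regular on $\Omega\setminus\{x_0\}$, with a simple pole at $x_0$, and injective as a map $\Omega\to\hhat$. Then $h$ is a homeomorphism onto its image, so it omits a point $w_0\in\hh$. Let $M(w)=(w-w_0)^{-1}$. The composition of the stem of $h$ with $M$ is holomorphic with values in $\hc$. It is the stem of $f=(h-w_0)^{-*}$, and $f(x+y\s)=M(h(x+y\s))$ for all $x+y\s\subset\Omega$. These sets are pairwise disjoint and they are $2$-spheres when $y\neq0$. Thus $f$ is injective and regular on $\Omega$, and $f(\Omega)=M(h(\Omega))$. If $h(\Omega\cap\rr)$ does not lie on a straight line, then $f$ is not standard.
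\end{remark}

The next example shows that the exponent $3$ is sharp. It is a variant of the quaternionic Koebe functions of~\cite{gal}.

\begin{example}
Let $b\in\hh\setminus\rr$ with $|b|=1$, and consider $h(q)=q^{-1}+qb$ on the unit ball $\mathbb{B}$. It is injective, because $|q^{-1}-p^{-1}|>|q-p|$ for distinct $p,q\in\mathbb{B}\setminus\{0\}$. On $\partial\mathbb{B}$, the function $h$ agrees with the real linear map $L(q)=2\re q-q+qb$, which vanishes when $q^2=-b^{-1}$. So the image $E$ of the closed ball under $L$ is a compact convex subset of a hyperplane. The boundary of $h(\mathbb{B})$ lies in $E$ and $\hhat\setminus E$ is connected, whence $h(\mathbb{B})\supseteq\hhat\setminus E$. The curve $x^{-1}+xb$ is not a line. Remark~\ref{rmk:pole} now gives an injective $f:\mathbb{B}\to\hh$ that is not standard, although its omitted set has finite $\Ha^3$ measure in $\hhat$.
\end{example}

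On the ball, Theorem~\ref{thm:target} singles out one function.

\begin{corollary}
An injective slice regular function $f:\mathbb{B}\to\hh$ has $\Ha^3(\hh\setminus f(\mathbb{B}))=0$ only if $f=\Phi\circ k$, where $k(q)=q(1-q)^{-2}$ and $\Phi$ is a regular fractional transformation.
\end{corollary}

\begin{proof}
We have $f=\Phi\circ g$ and $f(\mathbb{B})=M(g(\mathbb{B}))$, so $g$ also omits an $\Ha^3$-null set. The stem of $g$ is univalent on the disk, so it omits a nondegenerate continuum $K\subset\chat$. If $K$ were not contained in $\rr\cup\{\infty\}$, it would contain a nondegenerate continuum disjoint from the real axis, and the corresponding spheres would fill a set of positive $\Ha^3$ measure. Hence $K$ is a real arc and, up to a real fractional transformation, $g$ is $k$ precomposed with a real automorphism of the disk. In the variable $s=(1+z)/(1-z)$, we have $k=(s^2-1)/4$ and the automorphism is $s\mapsto ts^{\pm1}$ with $t>0$. So $g$ is a real fractional transformation of $k$.
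\end{proof}

Let $\mathbb{J}$ be the complex structure on $\hh\setminus\rr$ that acts at $x+yI$, $y>0$, as left multiplication by $I$. As observed in~\cite{ocs}, its push-forward $\mathbb{J}^f$ under an injective $f$ acts at $f(x+yI)$ as left multiplication by the same $I$.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:target}, the orthogonal complex structure $\mathbb{J}^f$ is the restriction of $\pm M_*\mathbb{J}$, for a M\"obius transformation $M$.
\end{corollary}

\begin{proof}
Write $f=\Phi\circ g$. We have $\mathbb{J}^g=\pm\mathbb{J}$, with a constant sign because $\Omega\setminus\rr$ is connected. Let $M$ correspond to $\Phi$, let $p=x+yI$ with $y>0$ lie off the pole sphere, and set $u=pc+d$. The formula for regular quotients~\cite[Section 6]{geometric} gives $M(p)=\Phi(u^{-1}pu)$. Moreover, $dM_p(v)=u^{-1}v\,(a-cM(p))$. So $\mathbb{J}^\Phi$ and $M_*\mathbb{J}$ both act at $M(p)$ as left multiplication by $u^{-1}Iu$.
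\end{proof}

We close this section with an obstruction to the existence of Riemann maps.

\begin{theorem}\label{thm:riemann}
Let $U\subset\hhat$ be an open set such that $\mu(\hhat\setminus U)>0$ and $\partial U$ contains no round $2$-sphere. If $\Omega$ is a symmetric slice domain and $f:\Omega\to U\cap\hh$ is an injective slice regular function, then $U\setminus f(\Omega)$ is not negligible in $U$. In particular, $\Ha^3(U\setminus f(\Omega))>0$.
\end{theorem}

\begin{proof}
Suppose $U\setminus V$ is negligible. If $\zeta_0\in\Q^\circ$ is a limit of points of $C$, then $S(\zeta_0)$ is a limit of spheres contained in $V$. It lies in $U\cup\partial U$ but not in $\partial U$, so it meets $U$. By Proposition~\ref{prop:closed}, $T$ is closed near $\zeta_0$. Near all other points of $\Q^\circ$, it vanishes. As in the proof of Theorem~\ref{thm:target}, almost every $w\in\hh$ then lies on a sphere $S(\zeta)$ with $\zeta\in C$. These spheres are contained in $U$, which contradicts $\mu(\hhat\setminus U)>0$.
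\end{proof}

\begin{example}
The theorem applies to the interior $U$ of any ellipsoid with four distinct axes. Indeed, if $\partial U$ contained a round $2$-sphere, the defining quadratic form would be scalar on a $3$-dimensional subspace, and its two middle eigenvalues would coincide by Cauchy interlacing. If $U$ is centered at $0$, it is itself a slice domain. So the identity map shows that the symmetry of $\Omega$ cannot be dropped from Theorem~\ref{thm:riemann}.
\end{example}

\section{Rigid slice domains}\label{sec:source}

We say that a slice regular function $f$ has \emph{finite spherical volume} if $w\mapsto\#f^{-1}(w)$ is $\mu$-integrable. Injective functions have this property. We begin with two lemmas, the first of which is classical.

\begin{lemma}\label{lem:oad}
If $D\in O_{AD}$, then $\chat\setminus D$ has zero area, and every smooth function on $D$ with finite Dirichlet integral extends to an element of $W^{1,2}(\chat)$.
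\end{lemma}

\begin{proof}
We may assume $\infty\in D$. Every square integrable $(0,1)$-form on $\chat$ equals $\bar\partial v$ for some $v\in W^{1,2}(\chat)$. If $K=\chat\setminus D$ had positive area, the Cauchy transform of its characteristic function would be a nonconstant holomorphic function on $D$ with finite Dirichlet integral. Given $u$ as in the statement, we solve $\bar\partial v=\bar\partial u$, with the right-hand side extended by zero. Then $u-v$ is holomorphic on $D$ with finite Dirichlet integral, hence constant.
\end{proof}

\begin{lemma}\label{lem:extension}
If $\Omega$ is a slice domain and $\widetilde\Omega\setminus\Omega$ is negligible in $\widetilde\Omega$, then every slice regular function on $\Omega$ extends to $\widetilde\Omega$. The extension has the same number of preimages at almost every point.
\end{lemma}

\begin{proof}
Let $F$ be a local stem at $x+yI$, $y>0$, and let $W$ be a small disk around $x+\iota y$. By Remark~\ref{rmk:negligible}, the part of $\Omega$ lying over $W$ is connected. By real analyticity, $f$ is given by $F$ on all of it. So the germs of local stems patch together to a stem on the shadow of $\widetilde\Omega$. The last statement holds because smooth maps send null sets to null sets.
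\end{proof}

\begin{theorem}[Quaternionic Ahlfors--Beurling Theorem]\label{thm:source}
Let $\Omega$ be a symmetric slice domain or, more generally, a slice domain such that $\widetilde\Omega\setminus\Omega$ is negligible in $\widetilde\Omega$. Let $D$ be the shadow of $\widetilde\Omega$. The following properties are equivalent:
\begin{enumerate}
\item $D\in O_{AD}$;
\item every slice regular function on $\Omega$ of finite spherical volume is rational;
\item every injective slice regular function on $\Omega$ is a regular fractional transformation;
\item every injective slice regular function on $\Omega$ is standard.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{1. implies 2.} Let $f$ be nonconstant, with finite spherical volume. By Lemma~\ref{lem:extension}, it has a stem $F:D\to\hc$. Set $Y:=F^{-1}(\Q^\circ)$ and $T:=F_*[Y]$. For almost every $w$, there are at most $2\,\#f^{-1}(w)$ points $z\in Y$ with $w\in S(F(z))$. By Lemma~\ref{lem:mass}, $T$ has locally finite mass.

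If $u,v$ are test functions on $\Q^\circ$, then $u\circ F$ and $v\circ F$ are smooth on $D$ and have finite Dirichlet integral. By Lemma~\ref{lem:oad}, they extend to elements of $W^{1,2}(\chat)$, and
\[T(du\wedge dv)=\int_{\chat}d(u\circ F)\wedge d(v\circ F)=0\,.\]
Every test $1$-form is a finite sum of forms $u\,dv$, so $T$ is closed. By Theorem~\ref{thm:algebraic}, $F$ maps $D$ into an algebraic curve $X$, with essentially bounded multiplicity.

Let $F_j$ be a nonconstant component of $F$. The $j$-th coordinate has finite degree on $X$, so the valence of $F_j$ is essentially bounded. By Rouch\'e's theorem it is bounded, multiplicities included. Choose a value $a$ of maximal valence. By maximality, $h:=1/(F_j-a)$ is bounded outside small disks around its finitely many poles. Having bounded valence, $h$ has finite Dirichlet integral there. After subtracting its principal parts, we obtain a holomorphic function on $D$ with finite Dirichlet integral, that is, a constant. Thus $F_j$ is rational.

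\medskip\noindent\emph{1. implies 3.} If $f$ is injective, we have just seen that $F$ extends to a holomorphic map $\chat\to X$, say of degree $\delta$. The set $F\big((\chat\setminus D)\cup\rr\big)$ has zero area in $X$, by Lemma~\ref{lem:oad}. By Lemma~\ref{lem:degree}, for almost every $w$ there are exactly $\delta\deg X$ points $z\in D\setminus\rr$ with $w\in S(F(z))$. They come in conjugate pairs, each of which gives one preimage of $w$. Hence $\delta\deg X=2$. The curve $X$ is not a line, because it has infinitely many real points and $\hhat$ contains no real projective line. So $X$ is a conic and $\delta=1$. By Proposition~\ref{prop:conic}, $X=M(\chat)$. Then $M^{-1}\circ F$ is a fractional transformation of $\chat$ with real coefficients, and $f$ is a regular fractional transformation.

\medskip\noindent It is clear that \emph{3.} implies \emph{4.} We complete the proof by showing that \emph{2.} and \emph{4.} both fail when $D\notin O_{AD}$.

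Fix $x_0\in\Omega\cap\rr$ and let $D'\ni\infty$ be the image of $D$ under $z\mapsto1/(z-x_0)$. Let $\varphi,\psi$ be given by Theorem~\ref{thm:span} for $D'$. By uniqueness, they commute with conjugation. Moreover, $\psi$ is not constant, since $\psi\not\equiv0$ and $\psi(\infty)=0$. The univalent functions $P_0,P_1$ are bounded away from $\infty$, so $\psi$ is bounded and has finite Dirichlet integral. The same is true of $e^\psi$.

Pulled back to $D$, the functions $\psi$ and $e^\psi$ are the stems of slice preserving functions on $\widetilde\Omega$. For such a function, the number of preimages of $u+vI\notin\rr$ equals the number of preimages of $u+\iota v$ under the stem. So both functions have finite spherical volume. They are not both rational, and \emph{2.} fails.

For distinct $z,z'\in D'\setminus\{\infty\}$, we claim that
\begin{equation}\label{eq:twopoint}
|\psi(z)-\psi(z')|<|\varphi(z)-\varphi(z')|\,.
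\end{equation}
Equality never holds, because all functions $\varphi+e^{\iota\theta}\psi$ are univalent. The set of such pairs is connected, and the inequality is true when $z$ is close to $\infty$ and $z'$ is fixed. This proves the claim.

Let us denote slice preserving functions and their stems by the same letters. If $g$ is one of them, if $q=x+yI$, $q'=x'+y'I'$ and if $z=x+\iota y$, $z'=x'+\iota y'$, then
\[|g(q)-g(q')|^2=t\,|g(z)-g(z')|^2+(1-t)\,|g(z)-g(\bar z')|^2\,,\qquad t=\tfrac12(1+I\cdot I')\,.\]
Hence~\eqref{eq:twopoint} remains true for distinct quaternions $q,q'$, and $\varphi(q)+\psi(q)\,i$ is injective. Precomposing with $(q-x_0)^{-1}$, we obtain a function $h$ on $\widetilde\Omega$ as in Remark~\ref{rmk:pole}. As $x\to\infty$ along $\rr$, we have $\varphi(x)\to\infty$ and $\psi(x)\to0$, while $\psi\not\equiv0$. So the points $\varphi(x)+\psi(x)\,i$ do not lie on a straight line. Remark~\ref{rmk:pole} produces an injective function that is not standard, and \emph{4.} fails.
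\end{proof}

\begin{example}
If $K\subset\cc$ is a closed set of zero length, invariant under conjugation, then $\cc\setminus K\in O_{AD}$, see~\cite{ab}. So the symmetric slice domain with shadow $\cc\setminus K$ only carries fractional injective functions. In contrast, $\hh\setminus[-1,1]$ carries injective functions that are not standard, although its complement is negligible. By Theorem~\ref{thm:target}, each of them omits a set of positive $\Ha^3$ measure.
\end{example}

\end{document}
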